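\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\sphere}{{\mathbb{S}^2}}
\newcommand{\crc}{{\mathbb{S}^1}}
\newcommand{\cdisk}{\overline{\mathbb{D}}}
\newcommand{\Hdim}{\mathcal{H}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\side{\operatorname{side}}
\def\length{\operatorname{length}}
\def\Cdim{\operatorname{Cdim}}

\begin{document}
\title{Quasisymmetric embeddings of thin carpets\\ and planar continua}
\author{Claude}
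\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheeger and Eriksson-Bique asked whether a metric carpet of dimension less than two must, perhaps under a mild assumption, embed quasisymmetrically in the sphere. We show that it does if it is Ahlfors regular and linearly locally connected, and that neither assumption suffices alone. More generally, among continua of bounded turning we characterize those that are quasisymmetrically equivalent to porous subsets of the sphere, and those whose $\alpha$-snowflake has a bi-Lipschitz embedding in the plane.
\end{abstract}

\section{Introduction}

A metric space that embeds topologically in the sphere $\sphere$ need not embed there quasisymmetrically. Deciding when it does is a basic problem of analysis on metric spaces, prominent in the study of boundaries of hyperbolic groups \cite{BonkICM,Hai}. For spaces homeomorphic to the whole sphere, the central result is the following \cite{BK}. Standard terms are defined in Section \ref{prelim}.

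\begin{theorem}[Bonk, Kleiner]\label{B-K}
Every Ahlfors $2$-regular, linearly locally connected ($LLC$) metric $2$-sphere admits a quasisymmetric homeomorphism onto $\sphere$, with distortion function depending only on the constants in the two hypotheses.
\end{theorem}

A \emph{carpet} is a metric space homeomorphic to the Sierpi\'nski carpet. It is \emph{thin} if its Hausdorff dimension is less than $2$. Cheeger and Eriksson-Bique proved that thin Loewner carpets embed quasisymmetrically in $\sphere$. They singled out as a fundamental open question whether the same holds for every thin carpet, perhaps with a mild assumption \cite[footnote 2]{CE}.

We answer this question by solving the embedding problem for all continua of bounded turning whose conformal Assouad dimension $\Cdim_A$ is less than $2$. Apart from planarity there is exactly one obstruction: a small loop may have a large part of the space on each side.

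\begin{definition}\label{neck}
Let $X$ be a metric continuum. A topological embedding $\iota\colon X\to\sphere$ has \emph{no bottlenecks}, with constant $M$, if for each Jordan curve $J\subseteq X$, one of the two closed disks $\Delta$ bounded by $\iota(J)$ satisfies
$$\diam \iota^{-1}(\Delta)\le M\diam J .$$
\end{definition}

\begin{theorem}\label{main}
Let $X$ be a metric continuum of bounded turning.
\begin{itemize}
\item[(i)] If $\Cdim_A X<2$ and $\iota\colon X\to\sphere$ is a topological embedding with no bottlenecks, then there is a homeomorphism $h$ of $\sphere$ such that $h\circ\iota$ is quasisymmetric and has porous image.
\item[(ii)] Conversely, a quasisymmetric embedding of $X$ in $\sphere$ has no bottlenecks, and if its image is porous, then $\Cdim_A X<2$.
\end{itemize}
If $X$ is $(H,Q)$-homogeneous with $Q<2$, the distortion function in (i) depends only on $H$, $Q$, $M$, and the bounded turning constant.
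\end{theorem}

A carpet has only one embedding in $\sphere$ up to homeomorphisms of $\sphere$ \cite{Why58}, so for carpets the absence of bottlenecks is a property of the metric space itself. It holds automatically for $LLC$ spaces, and this gives the following.

\begin{cor}\label{carpets}
Every $LLC$ continuum $X$ that embeds topologically in $\sphere$ and satisfies $\Cdim_A X<2$ embeds quasisymmetrically in $\sphere$. In particular, every thin carpet that is Ahlfors regular and $LLC$ embeds quasisymmetrically in $\sphere$.
\end{cor}

Some assumptions are needed. Example \ref{rug} is a thin, doubling, $LLC$ carpet with no quasisymmetric embedding in $\sphere$, and Example \ref{dumbbell} is a thin, Ahlfors regular, geodesic carpet with none. The strict bound on the dimension is also needed, because there are Ahlfors $2$-regular, $LLC$ slit carpets that do not embed \cite{MW,HL}. We do not address spaces that fail to have bounded turning.

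The embedding of Theorem \ref{main} can be improved until it distorts all distances by a fixed power, and we find exactly which powers occur.

\begin{theorem}\label{snow}
Let $(X,d)$ be a metric continuum of bounded turning and let $0<\alpha<1$. Then $(X,d^\alpha)$ has a bi-Lipschitz embedding in $\reals^2$ if and only if $\dim_A X<2\alpha$ and $X$ has a topological embedding in $\sphere$ with no bottlenecks.
\end{theorem}

For $1<Q<Q'<2$, Cheeger and Eriksson-Bique constructed special $Q$-Loewner carpets having planar embeddings that are bi-Lipschitz for the metric $d^{Q/Q'}$. Since Ahlfors regular Loewner spaces are $LLC$ \cite{HK}, Theorem \ref{snow} shows that \emph{every} $Q$-Loewner carpet has such an embedding, for every $Q'\in(Q,2)$. The value $\alpha=1$ must be excluded, as these carpets have no bi-Lipschitz embedding in the plane \cite{CE}.

Our strategy comes from Wildrick's uniformization of metric planes \cite{Wil}. He uses the way crosscuts must intersect to show that the boundary of an $LLC$ disk is a quasicircle, glues a second disk along it, and applies Theorem \ref{B-K} to the resulting sphere. Filling in the infinitely many holes of a carpet was suggested by Heinonen and announced for group boundaries by Bonk and Kleiner \cite{BonkICM}. Merenkov and Wildrick \cite{MW} filled holes with the planar quasidisks of Herron and Meyer \cite{HM}, as we will. The closest earlier result is due to Ha\"issinsky \cite[Theorem 3.1 and Corollary 3.5]{Hai}. He embeds planar continua of conformal dimension less than $2$, assuming both linear local connectedness and uniform geometric control of the boundaries of the holes. In \cite{CE} such control is deduced from the Loewner condition. Theorem \ref{main} assumes nothing about the holes. They may touch one another, and their boundaries need not be quasicircles, or even Jordan curves.

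The proofs are organized as follows. In Section \ref{faces} we replace the boundary of each hole by its circle of prime ends, with a metric that measures the diameters of arcs. Such metrics are familiar from the theory of John disks \cite{NV}. Planarity and bounded turning force these circles to be uniform quasicircles of dimension less than $2$, and they also limit the number of holes of each size. In Section \ref{filled} we attach a planar quasidisk along each circle, by a Lipschitz map that need not be injective. The absence of bottlenecks makes the resulting sphere $LLC$, and the count of holes makes it Ahlfors $2$-regular. Theorem \ref{B-K} then yields Theorem \ref{main}.

In Section \ref{plane} we use the coordinates so obtained to approximate $X$ by plane graphs, and redraw these graphs one scale at a time. When the scale is divided by $\lambda$, there are about $\lambda^Q$ times as many pieces to place, and $\lambda^{2\alpha}$ times as many boxes to hold them. A random choice spreads the pieces evenly without creating crossings. This step borrows radial projection from the Federer--Fleming deformation theorem \cite{Fed}, and the device of threading a curve through all vertices from graph drawing \cite{KW}. The Lov\'asz local lemma was used for snowflake embeddings in higher dimensions by Naor and Neiman \cite{NN}.

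\section{Notation, Definitions, and Known Results}\label{prelim}

We write $B(x,r)$ for an open ball and $\cdisk$ for the closed unit disk in $\reals^2$. The letters $C$ and $c$ denote positive constants that may change from line to line. A continuum is a compact connected space with more than one point.

An embedding $f$ of metric spaces is \emph{$\eta$-quasisymmetric}, where $\eta$ is a homeomorphism of $[0,\infty)$, if $d(x,y)\le t\,d(x,z)$ implies $d(f(x),f(y))\le\eta(t)\,d(f(x),f(z))$. Inverses and compositions of such maps are quasisymmetric. If $A\subseteq A'$ and $\diam A'\le M\diam A$, then $\diam f(A')\le 2\eta(M)\diam f(A)$. See \cite[Ch. 10]{LAMS}.

A space has \emph{$L$-bounded turning} if any two distinct points $x,y$ lie in a continuum of diameter at most $L\,d(x,y)$. A continuum of bounded turning is locally connected. After doubling $L$, we may therefore take the connecting continua to be arcs, and we always do so. A space is \emph{$LLC$} if it has bounded turning and, for some $\lambda\geq 1$, any two points outside a ball $B(x,r)$ lie in a continuum that misses $B(x,r/\lambda)$. This is quantitatively equivalent to the definition in \cite{BK}.

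A space $X$ is \emph{$(H,Q)$-homogeneous} if, whenever $0<r\le R$, each set of diameter at most $R$ is covered by at most $H(R/r)^Q$ sets of diameter at most $r$. It is \emph{doubling} if this holds for some $H$ and $Q$, and the infimum of the possible $Q$ is the \emph{Assouad dimension} $\dim_A X$. The infimum of $\dim_A$ over all quasisymmetric images of $X$ is $\Cdim_A X$. The space is \emph{Ahlfors $Q$-regular} if the Hausdorff measure $\Hdim^Q(B(x,r))$ is comparable to $r^Q$ for $0<r\le\diam X$. In that case its Hausdorff and Assouad dimensions both equal $Q$.

A subset $E$ of a space $Z$ is \emph{porous} if each ball of radius $r\le\diam Z$ contains a ball of radius $cr$ that misses $E$. Quasisymmetric homeomorphisms between connected spaces preserve porosity. A subset of $\reals^2$ or $\sphere$ is porous if and only if its Assouad dimension is less than $2$ \cite{Luu}.

\begin{remark}\label{invariance}
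The estimate for diameters given above shows that bounded turning and Definition \ref{neck} are unaffected by a quasisymmetric change of metric on $X$. A Jordan curve in the round sphere bounds a disk of comparable diameter, so every quasisymmetric embedding has no bottlenecks. This proves Theorem \ref{main}(ii).

If $X$ is $LLC$, then every topological embedding has no bottlenecks. Indeed, let $J\subseteq X$ be a Jordan curve and $x\in J$. Any two points outside $B(x,2\lambda\diam J)$ are joined in $X-J$, so they lie on the same side of $J$. Thus we may take $M=4\lambda$.
\end{remark}

The next statement combines part (C) of the main theorem of \cite{HM}, which is quantitative, with Ahlfors' characterization of quasidisks \cite{Ahl}.

\begin{theorem}[Herron, Meyer, Ahlfors]\label{H-M}
Let $(\Gamma,d)$ be an $(H,Q)$-homogeneous Jordan curve of $L$-bounded turning, with $Q<2$. Then there are a closed Jordan region $D\subseteq\reals^2$, an $\eta$-quasisymmetric homeomorphism $\cdisk\to D$, and a homeomorphism $g\colon\Gamma\to\partial D$ such that
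$$d(s,t)\le|g(s)-g(t)|\le L_1d(s,t)\quad\hbox{for all } s,t\in\Gamma .$$
Here $\eta$ and $L_1$ depend only on $L$, $H$, and $Q$.
\end{theorem}

We use the Sch\"onflies theorem freely, along with the following classical facts \cite[Ch. V--VI]{New}, \cite[Ch. VI]{Why42}.

\begin{lemma}\label{topology}
Suppose that a compact set $K\subseteq\sphere$ separates two points $p,q\notin K$.
\begin{itemize}
\item[(i)] Some component of $K$ separates $p$ from $q$.
\item[(ii)] Each neighborhood of $K$ contains a Jordan curve separating $p$ from $q$.
\item[(iii)] If $K$ is a locally connected continuum, then $K$ itself contains such a curve.
\end{itemize}
\end{lemma}

\section{The Boundary of a Face}\label{faces}

In this section and the next, $X\subseteq\sphere$ is a continuum and $d$ is a metric inducing its topology. We assume that $(X,d)$ has $L$-bounded turning and is $(H,Q)$-homogeneous with $Q<2$. Balls and diameters in $X$ refer to $d$. Constants in this section depend only on $L$, $H$, and $Q$.

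A \emph{face} is a component of $\sphere-X$. Each face $F$ is simply connected and has locally connected complement. Hence a conformal map of the open unit disk onto $F$ extends to a continuous map $\Phi_F\colon\cdisk\to\overline F$ \cite[Ch. 2]{Pom}. Its restriction $\pi_F\colon\crc\to X$ has image $\partial F$ and is constant on no arc. For distinct $s,t\in\crc$, let
$$d_F(s,t)=\min\{\diam\pi_F(I): I\subseteq\crc\hbox{ is an arc with endpoints $s$ and $t$}\}.$$
Then $d_F$ is a metric inducing the usual topology of $\crc$. The circle $(\crc,d_F)$ has $1$-bounded turning, its diameter is at most $\diam\partial F$, and $\pi_F$ is $1$-Lipschitz on it.

The following lemma plays the role of the four-point lemma for crosscuts in \cite{Wil}. We allow an arc to degenerate to a point.

\begin{lemma}\label{cross}
Let $s,t,s',t'$ be distinct points of $\crc$ in this cyclic order. An arc in $X$ joining $\pi_F(s)$ to $\pi_F(s')$ meets every arc in $X$ joining $\pi_F(t)$ to $\pi_F(t')$.
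\end{lemma}

\begin{proof}
Suppose that two such arcs are disjoint. Close them up with the images under $\Phi_F$ of the chords $[s,s']$ and $[t,t']$, respectively. We obtain two Jordan curves that meet at exactly one point, where they cross. This contradicts the Jordan curve theorem.
\end{proof}

\begin{prop}\label{count}
There is a constant $N$ such that the following hold for each ball $B=B(x,r)$ in $X$.
\begin{itemize}
\item[(i)] For each face $F$, an $r$-separated subset of $(\crc,d_F)$ has at most $N$ points in $\pi_F^{-1}(B)$.
\item[(ii)] At most $N$ faces $F$ satisfy $\diam\partial F\ge r$ and $\partial F\cap B\ne\emptyset$.
\end{itemize}
\end{prop}

\begin{proof}
Partition $B(x,2r)$ into $n\le C$ sets of diameter at most $r/(20L)$, which we call cells. Two points in the same cell are joined by an arc of diameter at most $r/20$.

(i) List the points in cyclic order as $s_1,\dots,s_k$, and suppose that $k>n^2$. The image under $\pi_F$ of the arc from $s_j$ to $s_{j+1}$ has diameter at least $r$. So this arc has an interior point $t_j$ with $d(\pi_F(s_j),\pi_F(t_j))=r/4$. There are indices $i\ne j$ for which $\pi_F(s_i)$ and $\pi_F(s_j)$ share a cell, and $\pi_F(t_i)$ and $\pi_F(t_j)$ share a cell. Join each pair by an arc of diameter at most $r/20$. These arcs are disjoint, although $s_i,t_i,s_j,t_j$ are in cyclic order. This contradicts Lemma \ref{cross}.

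(ii) For each such face choose $a_F^0\in\partial F\cap B$. As $\partial F$ is connected, it contains points $a^1_F$ and $a^2_F$ at distances $r/5$ and $2r/5$ from $a_F^0$. The three points are $r/5$-separated. If there are more than $2n^3$ faces, then three of them, $F_1,F_2,F_3$, have the property that for each $k$ the points $a^k_{F_1},a^k_{F_2},a^k_{F_3}$ share a cell. These points lie in a finite tree $T_k\subseteq X$ contained in the closed ball of radius $r/20$ about $a^k_{F_1}$. The trees $T_0,T_1,T_2$ are disjoint. In each $F_i$, the images under $\Phi_{F_i}$ of three radii form a tripod with one end on each tree. We have drawn in the sphere a graph that contracts to $K_{3,3}$, which is impossible.
\end{proof}

\begin{cor}\label{circles}
Each circle $(\crc,d_F)$ is $(C,Q)$-homogeneous. Moreover, if $0<t\le r$, then at most $C(r/t)^Q$ faces $F$ satisfy $\diam\partial F\ge t$ and $\partial F\cap B(x,r)\ne\emptyset$.
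\end{cor}

\begin{proof}
The map $\pi_F$ sends a $d_F$-ball of radius $r$ into a ball of radius $r$ in $X$. Each ball of radius $r$ in $X$ is covered by at most $C(r/t)^Q$ balls of radius $t$. Apply Proposition \ref{count} to these smaller balls.
\end{proof}

\section{The Filled Sphere}\label{filled}

We now assume in addition that the inclusion $X\subseteq\sphere$ has no bottlenecks, and allow constants to depend on $M$. By Corollary \ref{circles}, Theorem \ref{H-M} applies to all the circles $(\crc,d_F)$ with uniform constants. It provides quasidisks $D_F$, boundary maps $g_F$, and $\eta$-quasisymmetric homeomorphisms $\omega_F\colon\cdisk\to D_F$. The attaching map
$$p_F=\pi_F\circ g_F^{-1}\colon\partial D_F\to X$$
is $1$-Lipschitz, and $\diam D_F\le L_1\diam\partial F$.

Let $Z$ be the disjoint union of $X$ and the interiors $D_F^\circ$. For $x\in X$, set $\rho(z,x)=d(z,x)$ if $z\in X$, and
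$$\rho(z,x)=\min_{a\in\partial D_F}\big(|z-a|+d(p_F(a),x)\big)\quad\hbox{if } z\in D_F^\circ.$$
For $z,w\in Z$, define
$$d(z,w)=\min_{x\in X}\big(\rho(z,x)+\rho(w,x)\big),$$
except that when $z$ and $w$ lie in the same $D_F^\circ$ we take the smaller of this number and $|z-w|$. The function $\rho$ is $1$-Lipschitz in $x$, and in $z$ on each disk. Since $p_F$ is $1$-Lipschitz, we also have $\rho(z,x)+\rho(z,y)\ge d(x,y)$. It follows that $d$ is a metric on $Z$ extending the metric of $X$. The natural map $D_F\to Z$ is $1$-Lipschitz, it is a local isometry on $D_F^\circ$, and
\begin{equation}\label{depth}
\dist(z,X)=\dist_{\reals^2}(z,\partial D_F)\quad\hbox{for } z\in D_F^\circ .
\end{equation}

\begin{lemma}\label{sphere}
The space $Z$ has $C$-bounded turning, and the inclusion of $X$ in $\sphere$ extends to a homeomorphism $\Theta\colon Z\to\sphere$ taking each $D_F^\circ$ onto $F$.
\end{lemma}

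\begin{proof}
Each distance in $Z$ is a sum of at most three distances in $X$ or in the disks $D_F$, and these spaces have uniformly bounded turning. This gives the first assertion.

By Corollary \ref{circles}, only finitely many disks $D_F$ have diameter greater than a given positive number. Hence $Z$ is compact. Extend $g_F^{-1}$ to a homeomorphism $D_F\to\cdisk$, and compose with $\Phi_F$ to define $\Theta$ on $D_F^\circ$. Then $\Theta$ is a bijection, and it suffices to check that $\Theta(z_n)\to x$ whenever $z_n\in Z-X$ and $z_n\to x\in X$.

We may pass to subsequences. If all $z_n$ lie in one disk, we may assume that they converge in $D_F$ to a point $a$. Then $a\in\partial D_F$ and $p_F(a)=x$, so $\Theta(z_n)\to x$. If they lie in distinct disks $D_{F_n}$, then the sets $\partial F_n$ shrink to $x$. The faces $F_n$ are disjoint, so they also shrink to $x$ in $\sphere$.
\end{proof}

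From now on we identify $Z$ with $\sphere$ as a topological space.

\begin{prop}\label{separation}
There is a constant $\Lambda$ such that if a compact set $K\subseteq Z$ separates $p$ from $q$, then
$$\dist(\{p,q\},K)\le\Lambda\diam K.$$
In particular, $Z$ is $LLC$.
\end{prop}

\begin{proof}
By Lemma \ref{topology}(ii), we may assume that $K$ is a Jordan curve. Let $r=\diam K$. We consider three cases.

First suppose that $K\subseteq X$. Let $\Delta$ be the disk given by Definition \ref{neck}. A face that meets $\Delta$ lies in $\Delta$, so its boundary has diameter at most $Mr$. Hence $\diam\Delta\le Cr$ in $Z$. One of $p$ and $q$ lies in $\Delta$, which proves the estimate.

Next suppose that $\dist(K,X)>r$. Then $K$ lies in a single $D_F^\circ$, and its Euclidean diameter is $r$. The region it encloses in $D_F$ has diameter at most $r$ and contains $p$ or $q$.

In the remaining case, each point of $K$ is within $2r$ of $X$. For each face choose $\zeta_F\in\cdisk$ with $|\zeta_F|<1/2$ and $\omega_F(\zeta_F)\notin K$. Move each point $z=\omega_F(\zeta)$ of $K\cap D_F^\circ$ to $X$ by moving $\zeta$ at constant speed along the ray from $\zeta_F$ until it reaches $\crc$. Leave the points of $K\cap X$ fixed. The point $\zeta$ travels a distance at most $C\dist(\zeta,\crc)$. By quasisymmetry and \eqref{depth}, the track of $z$ therefore has diameter at most $C\dist(z,X)$. This shows that we have defined a continuous homotopy of $K$ into $X$, and that it stays within distance $Cr$ of $K$.

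We may assume that the homotopy misses $p$ and $q$, since otherwise the estimate holds. The loop $K$ is essential in $Z-\{p,q\}$, and hence so is the final loop. The image of the final loop is thus a locally connected continuum in $X$ that separates $p$ from $q$. By Lemma \ref{topology}(iii), it contains a Jordan curve that does so. This curve has diameter at most $Cr$ and lies within $Cr$ of $K$, so the first case gives the estimate.

Finally, the estimate shows that two points outside $B(z,r)$ are not separated by the closed ball of radius $r/(2\Lambda+2)$ about $z$. They can therefore be joined by an arc missing this ball. With Lemma \ref{sphere}, this shows that $Z$ is $LLC$.
\end{proof}

\begin{prop}\label{regular}
The space $Z$ is Ahlfors $2$-regular, and $X$ is porous in $Z$.
\end{prop}

\begin{proof}
We begin with the upper bound. A ball that misses $X$ is the $1$-Lipschitz image of a Euclidean disk of the same radius, so it suffices to consider $B=B(x,r)$ with $x\in X$. Since $Q<2$, we have $\Hdim^2(X)=0$. Each point of $B\cap D_F^\circ$ is within Euclidean distance $r$ of the set $g_F(\pi_F^{-1}(B))$. By Proposition \ref{count}(i), this set is covered by $N$ disks of radius $L_1r$. Consequently,
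$$\Hdim^2(B\cap D_F^\circ)\le C\min(r,\diam\partial F)^2,$$
and the left side vanishes unless $\partial F$ meets $B$. Grouping the faces by size and using Corollary \ref{circles}, we get
$$\Hdim^2(B)\le C\sum_{k\ge0}2^{kQ}(2^{-k}r)^2\le Cr^2 .$$

The lower bound follows from a standard slicing argument. Let $z\in Z$ and $r\le\diam Z/4$, and choose $q$ with $d(z,q)\ge2r$. For $r/2<t<r$, the set $\Sigma_t=\{w:d(z,w)=t\}$ separates $z$ from $q$. By Lemma \ref{topology}(i) and Proposition \ref{separation}, it contains a continuum of diameter at least $r/(2\Lambda)$. Hence $\Hdim^1(\Sigma_t)\ge cr$. Eilenberg's inequality \cite[2.10.25]{Fed} gives
$$\Hdim^2(B(z,r))\ge c\int_{r/2}^{r\,*}\Hdim^1(\Sigma_t)\,dt\ge cr^2 .$$
The bound for larger radii follows by monotonicity.

For $0<\ep<1/2$, the points of $B(z,r/2)$ within $\ep r$ of $X$ are covered by $C\ep^{-Q}$ balls of radius $3\ep r$. Their total measure is at most $C\ep^{2-Q}r^2$. For a small fixed $\ep$ they cannot cover $B(z,r/2)$, and so $X$ is porous.
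\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{carpets}]
Statement (ii) was proved in Remark \ref{invariance}. For (i), the same remark allows us to change the metric quasisymmetrically so that $X$ is $(H,Q)$-homogeneous with $Q<2$. Identify $X$ with $\iota(X)$ and construct $Z$. By Lemma \ref{sphere} and Propositions \ref{separation} and \ref{regular}, Theorem \ref{B-K} provides a quasisymmetric homeomorphism $f\colon Z\to\sphere$. Its distortion function depends only on $L$, $H$, $Q$, and $M$, and $f(X)$ is porous. Take $h=f\circ\Theta^{-1}$. The corollary now follows from the second paragraph of Remark \ref{invariance}.
\end{proof}

\begin{example}\label{rug}
We construct a thin, doubling, $LLC$ carpet that has no quasisymmetric embedding in $\sphere$. Let $\beta=\log5/\log6$, and give $R=[0,1]^2$ the metric $\max(|x-x'|,|y-y'|^\beta)$. The cells of generation $k$ are the rectangles of the grid with mesh $5^{-k}\times6^{-k}$. Each is similar to $R$ with ratio $5^{-k}$, and has $30$ children. To \emph{puncture} a cell is to remove the open rectangle formed by the $12$ children that miss its boundary. Starting with $R$, puncture every surviving cell in every generation, with the following exception. Inside the cell $R_k=[4\cdot5^{-k},5^{1-k}]\times[0,6^{-k}]$, do nothing in generations $k,\dots,2k$.

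The remaining set $X$ is a carpet by Whyburn's theorem \cite{Why58}. Apart from the origin, it is a countable union of self-similar sets of Hausdorff dimension $\log18/\log5<2$. It is doubling because $R$ is. It is $LLC$ because $R$ is $LLC$, and a path in $R$ can be rerouted along the boundaries of the removed rectangles, which are mutually similar $LLC$ curves.

After rescaling, the sets $X\cap R_k$ converge to $R$. A quasisymmetric embedding of $X$ in $\sphere$ would thus give, by normalization and the Arzel\`a--Ascoli theorem, a quasisymmetric embedding of $R$ in $\reals^2$. But $R$ is the product of an interval and an Ahlfors $1/\beta$-regular space. By \cite{Tys}, all its quasisymmetric images have Hausdorff dimension at least $1+1/\beta>2$.
\end{example}

\begin{example}\label{dumbbell}
Let $Y$ be the standard Sierpi\'nski carpet with its path metric. For each $n\ge1$, choose a peripheral square $J_n$ of side $9^{-n}$ in $[2\cdot3^{-n},3^{1-n}]\times[0,3^{-n}]$. Glue a copy of $3^{-n}Y$ to $Y$ by identifying $J_n$ with one of its peripheral squares of the same size. With the path metric, the result $X$ is a geodesic carpet. A ball of radius $r$ meets boundedly many of the copies with $3^{-n}>r$, and the measures of the other copies form a geometric series. Hence $X$ is Ahlfors regular of dimension $\log8/\log3$. Both sides of $J_n$ contain a subset of $X$ of diameter at least $c3^{-n}$, while $\diam J_n\le C9^{-n}$. The embedding of a carpet is unique, so Theorem \ref{main}(ii) shows that $X$ has no quasisymmetric embedding in $\sphere$.
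\end{example}

\section{Snowflakes in the Plane}\label{plane}

In this section $0<\alpha<1$, $S=[0,1]^2$, and $d$ is a metric on $S$ for which the identity map from the Euclidean metric is quasisymmetric. We let $X$ be a compact porous subset of the interior of $S$ such that $(X,d)$ is $(H,Q)$-homogeneous with $Q<2\alpha$. Constants $C$ and $c$ may depend on all of these objects, but never on the parameters $s$, $\lambda$, and $K$ introduced below. Our aim is the following.

\begin{prop}\label{realize}
The space $(X,d^\alpha)$ has a bi-Lipschitz embedding in $\reals^2$.
\end{prop}

A map from a compact subset of $\reals^2$ into $\reals^2$ is a \emph{near-homeomorphism} if it is a uniform limit of restrictions of homeomorphisms of $\reals^2$. The approximating homeomorphisms may be taken piecewise linear \cite[Ch. 6]{Moi}. A composition of near-homeomorphisms is a near-homeomorphism.

The \emph{tiles of level $s$} are the maximal closed dyadic subsquares of $S$ with $d$-diameter at most $s$. A tile is \emph{active} if it meets $X$. We consider only $s\le s_0$, where $s_0$ is so small that active tiles miss $\partial S$. Quasisymmetry gives the following facts about tiles of level $s$. Each has $d$-diameter at least $cs$, and two that intersect have comparable side lengths. If $z$ is in a tile $T$ and $|z-w|\ge c\side T$, then $d(z,w)\ge c's$. In particular, disjoint tiles have $d$-distance at least $cs$. Homogeneity then shows that for $\lambda\geq 1$,
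\begin{equation}\label{children}
\hbox{each tile of level $s$ contains at most $C\lambda^Q$ active tiles of level $s/\lambda$.}
\end{equation}

Let $G_s$ be the union of the boundaries of the active tiles of level $s$. We regard it as a graph, whose vertices are all the corners of tiles of level $s$ that lie on it. This graph is simple and has degree at most $4$. Each edge borders two tiles, and each tile is bordered by at most $C$ edges. We measure distance in $G_s$ by giving each edge length $1$.

\begin{lemma}\label{project}
If $\lambda$ is sufficiently large, there is a near-homeomorphism $\phi$ from the union of the active tiles of level $s/\lambda$ into $G_s$ with the following property. If $T'$ is an active tile of level $s/\lambda$, and $T$ is the tile of level $s$ containing it, then $\phi(T')\subseteq\partial T$, and $\phi(T')$ has diameter at most $C/\lambda$ in $G_s$.
\end{lemma}

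\begin{proof}
Let $s'=s/\lambda$. By porosity, each tile $T$ of level $s$ contains a closed square $U_T$ whose side length and distance from $X\cup\partial T$ are at least $c\side T$. For large $\lambda$, active tiles of level $s'$ miss every $U_T$.

Let $e$ be an edge of $G_s$, bordering tiles $T_1$ and $T_2$. The two triangles with base $e$ and apexes at the centers of $U_{T_1}$ and $U_{T_2}$ form a quadrilateral. Removing the interiors of these two squares from it leaves a topological rectangle $R_e$. It has two \emph{sides} on the squares, and two \emph{ends} passing through the endpoints of $e$. The $d$-distance between the ends is at least $c_1s$, for a constant $c_1>0$. Radial projection from the apexes defines a map $P\colon\bigcup_eR_e\to G_s$. This is a near-homeomorphism, since it is a limit of radial homeomorphisms of the tiles.

Let $m=\lfloor c_1\lambda/4\rfloor$, and let $u$ denote $d$-distance from one end of $R_e$. For $1\le j<m$, the level set $\{u=4js'\}$ separates the ends in $R_e$, so it contains a continuum joining the sides. Choose a crosscut of $R_e$ joining the sides on which $|u-4js'|<s'$. These $m-1$ crosscuts have $d$-distance greater than $s'$ from each other and from both ends. Divide $e$ into $m$ equal parts. There is a homeomorphism of the quadrilateral that fixes its boundary, preserves $R_e$, and takes the crosscuts onto the fibers of $P$ over the $m-1$ division points. Together these define a homeomorphism $\chi$ of the plane. Set $\phi=P\circ\chi$.

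We have $\phi(R_e)=e$, so $\phi(T')\subseteq\partial T$. If $T'$ meets one of the crosscuts of $R_e$, then it misses the boundary of $R_e$. It thus lies in $R_e$ and meets no other crosscut. In every case, $\phi(T')$ is a connected subset of $G_s$ containing at most one division point. Its diameter is at most $4/m$.
\end{proof}

The next lemma redraws a plane graph so that its edges are evenly spread and each vertex is free to slide along a segment. It involves only the Euclidean metric, and its constants $C$ are absolute.

\begin{lemma}\label{wires}
Let $G\subseteq\reals^2$ be a finite simple graph with polygonal edges and all degrees between $1$ and $4$. Suppose that each edge has diameter at most $1$, and that each disk of radius $1$ meets at most $K$ edges, where $K\ge1$. Then there are a unit segment $b_v$ for each vertex $v$, and an arc $\gamma_e$ for each edge $e=vw$ that begins with $b_v$ and ends with $b_w$, such that the following hold.
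\begin{itemize}
\item[(i)] The arc $\gamma_e$ has length at most $C$ and lies within distance $C$ of $e$.
\item[(ii)] If $t\ge1/K$ and $z\in\reals^2$, then $\sum_e\length(\gamma_e\cap B(z,t))\le CKt^2$.
\item[(iii)] If $e\cap e'=\emptyset$, then $\dist(\gamma_e,\gamma_{e'})\ge\delta$, where $\delta>0$ depends only on $K$.
\item[(iv)] Choose any interior points $p_v$ of the segments $b_v$. If $\psi\colon G\to\reals^2$ sends each $v$ to $p_v$, and each edge $e=vw$ homeomorphically onto the subarc of $\gamma_e$ from $p_v$ to $p_w$, then $\psi$ is a near-homeomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be the brick wall formed by the lines $y=20j$ and the segments $\{20i+10j\}\times[20j,20j+20]$, for $i,j\in\ints$. After a small translation of $G$, we may assume that it is in general position with respect to $W$. We deform $W$ in two stages, using polygonal curves in general position.

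For the first stage, consider a line or segment $A$ transverse to $G$. Travel along $A$. Whenever an edge is met, follow that edge to its last point of intersection with $A$, and then continue along $A$. A small perturbation of this route is a simple curve that meets each edge at most once and avoids the vertices. It can be parameterized to stay within distance $2$ of $A$. Do this to the horizontal lines of $W$, and to its vertical segments prolonged by $3$ at both ends. From each deformed segment, keep a subarc that joins the two neighboring deformed lines and has no other point on them. The original segments end at points $10$ apart on each line, so the subarcs are attached in the original order. We obtain a wall $W'$ with the same combinatorics as $W$, which meets each edge of $G$ at most $C$ times.

In the second stage we make the wall pass through the vertices. Fix a brick of $W'$ that contains vertices. The graph cuts its interior into finitely many regions. Call two regions adjacent if they lie on the two sides of a piece of an edge, and choose a spanning tree for this adjacency relation. Choose a crossing point on one such piece for each link of the spanning tree. Assign each vertex in the brick to a neighboring region, and choose a root on the bottom of the brick, away from $G$ and the corners of $W'$. In each region, join the relevant crossing points, vertices, and root by a tree having them as leaves. The union of these trees is a tree that has all the vertices in the brick as leaves and crosses each piece of an edge at most once. Replace a short arc of the bottom near the root by an arc that runs closely around this tree and passes through those leaves.

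Doing this in all bricks gives a wall $W''$, again with the combinatorics of $W$. Its bricks lie within distance $C$ of the corresponding bricks of $W$. All vertices of $G$ lie on its deformed horizontal lines, and each edge meets it at most $C$ times, transversally except at the vertices. Call the points of $G\cap W''$ \emph{marked}. There are at most $CK$ of them between consecutive corners of $W''$.

We now draw the new arcs. Remove the horizontal bands $|y-20j|<1/2$ from the bricks of $W$, leaving rectangles of perimeter $78$. For an even integer $n$ comparable to $K$, transfer the marked points to $W$, in their given order, placing them at points of $\frac1n\ints^2$ other than corners. Place those on vertical segments outside the closed bands. The \emph{bar} of a marked point on a horizontal line is the vertical unit segment centered there. For a vertex $v$, this is $b_v$.

Each component of $G-W''$ joins two marked points across a brick. It determines two \emph{terminals} on the boundary of the corresponding rectangle, each being a marked point or the end of a bar. Fix bi-Lipschitz coordinates $(\reals/78\ints)\times[0,1]$ on a collar of this boundary. We require that they restrict to arc length measured from a corner, and use the same coordinates in all rectangles. Join terminals $a<b$ in $(0,78)$ by the \emph{bridge}
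$$\Big(\{a,b\}\times\Big[0,\frac{b-a}{100}\Big]\Big)\cup\Big([a,b]\times\Big\{\frac{b-a}{100}\Big\}\Big).$$
Pairs of terminals do not interlace, because $G$ is embedded. No pair occurs twice, because $G$ is simple and a marked point other than a vertex is the end of only one arc in each brick. Thus two bridges in a rectangle are disjoint unless they share a terminal, in which case they overlap only along a segment starting there. Let $\gamma_e$ be the concatenation of the bridges and bars corresponding to $e$, including the whole bars at its two ends.

Statement (i) is immediate. The bars lie on a grid of mesh $1/n$, and the bridges lie on a grid of mesh $1/(100n)$ in collar coordinates. Each point is on at most four of the arcs $\gamma_e$. This proves (ii). Disjoint edges share no marked point, so their arcs are disjoint. For fixed $n$ there are only finitely many possible bars and bridges, up to the translations preserving $W$. This proves (iii).

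For (iv), replace each horizontal line of $W$ by the graph of a piecewise linear function that stays inside the band and passes through the points $p_v$. Adjust the vertical segments to end on these graphs. In each brick of this wall, the paths making up $\psi(G)$ are crosscuts joining the same pairs of marked points as the crosscuts of $G$ in $W''$. They are disjoint except for common initial segments, which can be separated by an arbitrarily small perturbation. By the Sch\"onflies theorem, a homeomorphism between the two walls respecting corners and marked points extends over each brick so as to match the two systems of crosscuts. Finally, any reparameterization of the edges of $G$ extends to a homeomorphism of the plane. Composing, we obtain a homeomorphism of the plane as close to $\psi$ on $G$ as we wish.
\end{proof}

\begin{definition}
An \emph{$(s,K)$-drawing} is a piecewise linear homeomorphism $h$ of $\reals^2$ such that the images of the active tiles of level $s$ have diameter at most $s^\alpha$, and each disk of radius $s^\alpha$ meets at most $K$ of them.
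\end{definition}

We will pass to finer drawings in two ways. The first separates distant points but increases $K$, and the second reduces $K$ again.

\begin{lemma}\label{step}
There are constants $C_0$, $\lambda_0>1$, and $K_0$, and a positive function $\delta$, such that the following hold for each $(s,K)$-drawing $h$.
\begin{itemize}
\item[(i)] For each $\lambda\ge\lambda_0$ there is an $(s/\lambda,C_0K\lambda^Q)$-drawing $h'$ such that
$$|h'(x)-h'(y)|\ge\delta(K)s^\alpha\quad\hbox{whenever $x,y\in X$ and $d(x,y)>2s$.}$$
\item[(ii)] If $K\ge K_0$, there is an $(s/\lambda_0,K/2)$-drawing $h'$.
\end{itemize}
In both cases $|h'-h|\le C_0s^\alpha$ on $X$.
\end{lemma}

\begin{proof}
Rescale the target by $s^{-\alpha}$, and set $t=\lambda^{-\alpha}$. Apply Lemma \ref{wires} to $h(G_s)$, with $CK$ in place of $K$, and index the resulting segments and arcs by the vertices and edges of $G_s$. Given interior points $p_v\in b_v$, let $\psi$ map each edge $e=vw$ of $G_s$ at constant speed onto the subarc of $\gamma_e$ from $p_v$ to $p_w$. With $\phi$ as in Lemma \ref{project}, the map $\xi=\psi\circ\phi$ is a near-homeomorphism.

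Let $T'$ be an active tile of level $s/\lambda$, contained in the tile $T$ of level $s$. By Lemmas \ref{project} and \ref{wires}(i), the set $\xi(T')$ lies within distance $C$ of $h(T)$. Since $\alpha<1$, we also have
\begin{equation}\label{small}
\diam\xi(T')\le C/\lambda\le t/2
\end{equation}
once $\lambda_0$ is large. We will take $h'$ to be a piecewise linear homeomorphism approximating $\xi$ with error less than $t/4$. Then $\diam h'(T')\le t$, and $|h'-h|\le C$ on $X$.

(i) Choose the points $p_v$ arbitrarily. If $h'(T')$ meets a given disk of radius $t$, then $h(T)$ lies within distance $C$ of that disk. There are at most $CK$ such $T$, and hence at most $CK\lambda^Q$ such $T'$, by \eqref{children}. If $d(x,y)>2s$, then tiles of level $s$ containing $x$ and $y$ are disjoint. So $\phi(x)$ and $\phi(y)$ lie on disjoint edges, and Lemma \ref{wires}(iii) bounds $|\xi(x)-\xi(y)|$ from below in terms of $K$. A sufficiently close approximation $h'$ retains half of this bound.

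(ii) Let $\lambda=\lambda_0$, and choose the points $p_v\in b_v$ independently and uniformly at random. Fix a point $x_{T'}$ in each $T'$. For each square $V$ of the grid of mesh $t$, let $N_V$ be the number of $T'$ with $\xi(x_{T'})\in V$.

Suppose that $\phi(x_{T'})$ is the point with affine parameter $\theta\in[0,1]$ on the edge $e=vw$. The arc length coordinate of $\xi(x_{T'})$ on $\gamma_e$ is $(1-\theta)u+\theta u'$, where $u$ and $u'$ are the coordinates of $p_v$ and $p_w$. These are independent, and each is uniform on an interval of length $1$. The coordinate of $\xi(x_{T'})$ therefore has density at most $2$, so
$$\mathbb P\big(\xi(x_{T'})\in V\big)\le2\length(\gamma_e\cap V).$$
By \eqref{children}, each edge contains $\phi(x_{T'})$ for at most $C\lambda^Q$ tiles $T'$. If $K\ge1/t$, then Lemma \ref{wires}(ii) gives
$$\mathbb E N_V\le C\lambda^QKt^2=CK\lambda^{Q-2\alpha}.$$
Since $Q<2\alpha$, we can fix $\lambda_0$, independently of $K$, so that $\mathbb EN_V\le K/200$.

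The variable $N_V$ depends only on the points $p_v$ with $h(v)$ within distance $C$ of $V$. There are at most $CK$ of these, and changing one of them changes $N_V$ by at most $C\lambda^Q$. McDiarmid's inequality \cite{McD} states that if changing the $i$th of several independent variables changes a function by at most $c_i$, then the function exceeds its mean by $a$ with probability at most $\exp(-2a^2/\sum c_i^2)$. Hence
$$\mathbb P(N_V>K/100)\le\exp(-cK\lambda^{-2Q}).$$
Only finitely many of these events can occur, and each is independent of the family of all but $Ct^{-2}$ of the others. The local lemma \cite[Ch. 5]{AS} states that events of probability at most $p$, each independent of the family of all but $D$ others, can be avoided simultaneously if $3p(D+1)\le1$. As $\lambda$ and $t$ are now fixed, this applies when $K\ge K_0$. So we may choose the points $p_v$ such that $N_V\le K/100$ for all $V$.

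If a disk of radius $t$ meets $h'(T')$, then by \eqref{small} the concentric disk of radius $2t$ contains $\xi(x_{T'})$. The latter disk meets at most $25$ squares $V$. Thus the former meets at most $K/4$ of the sets $h'(T')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{realize}]
Increase $K_0$ so that it exceeds the number of active tiles of level $s_0$. A homothety with small ratio is then an $(s_0,K_0)$-drawing. Let $\delta=\delta(K_0)$ and $C_1=C_0/(1-\lambda_0^{-\alpha})$. Choose $\lambda_1\ge\lambda_0$ with $2C_1\lambda_1^{-\alpha}\le\delta/2$, and then an integer $n$ with $2^n\ge C_0\lambda_1^Q$.

Given an $(s,K_0)$-drawing, apply Lemma \ref{step}(i) with $\lambda=\lambda_1$, and then apply Lemma \ref{step}(ii) $n$ times, with $K=2^nK_0,\dots,2K_0$. The result is an $(s/\mu,K_0)$-drawing, where $\mu=\lambda_1\lambda_0^n$. Repeat this cycle indefinitely. The level decreases by a factor of at least $\lambda_0$ at every step. Hence the drawings converge uniformly on $X$ to a map $f$, and the drawing of level $s$ differs from $f$ by at most $C_1s^\alpha$ on $X$.

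Let $r_k=s_0\mu^{-k}$, and let $x,y\in X$. If $d(x,y)<cr_k$, then $x$ and $y$ lie in intersecting active tiles of level $r_k$, and so
$$|f(x)-f(y)|\le(2+2C_1)r_k^\alpha .$$
If $d(x,y)>2r_k$, then the drawing of level $r_k/\lambda_1$ separates them by $\delta r_k^\alpha$, and so
$$|f(x)-f(y)|\ge\delta r_k^\alpha-2C_1(r_k/\lambda_1)^\alpha\ge\delta r_k^\alpha/2 .$$
As $X$ and $f(X)$ are bounded, these estimates show that $|f(x)-f(y)|$ is comparable to $d(x,y)^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{snow}]
Suppose that $\dim_AX<Q<2\alpha$ and that $X$ has an embedding with no bottlenecks. Section \ref{filled} embeds $X$ isometrically as a porous subset of a metric sphere $Z$ that is quasisymmetrically equivalent to $\sphere$. Follow this equivalence by stereographic projection from a point outside the image of $X$, and then by a similarity. This identifies a neighborhood of $X$ in $Z$ with the square $S$. Stereographic projection is bi-Lipschitz on compact sets, so the standing assumptions of this section hold. Proposition \ref{realize} provides the embedding.

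Conversely, let $f\colon(X,d^\alpha)\to\reals^2$ be bi-Lipschitz. Then $f$ is quasisymmetric on $(X,d)$, so Remark \ref{invariance} gives an embedding in $\sphere$ with no bottlenecks. Suppose that $f(X)$ is not porous. For every $n\geq 4$, there are then $r>0$ and points $x_0,\dots,x_n\in X$ whose images lie within $r$ of the successive points of an arithmetic progression with step $r$. The triangle inequality for $d$ gives
$$c\,(nr)^{1/\alpha}\le d(x_0,x_n)\le\sum_{i=1}^nd(x_{i-1},x_i)\le Cn\,r^{1/\alpha},$$
which fails for large $n$. Hence $f(X)$ is porous, and $\dim_AX=\alpha\dim_Af(X)<2\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahl} L. V. Ahlfors, \emph{Quasiconformal reflections}, Acta Math. \textbf{109} (1963), 291--301.

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem{BonkICM} M. Bonk, \emph{Quasiconformal geometry of fractals}, International Congress of Mathematicians, Vol. II, Eur. Math. Soc., 2006, 1349--1373.

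\bibitem{BK} M. Bonk and B. Kleiner, \emph{Quasisymmetric parametrizations of two-dimensional metric spheres}, Invent. Math. \textbf{150} (2002), 127--183.

\bibitem{CE} J. Cheeger and S. Eriksson-Bique, \emph{Thin Loewner carpets and their quasisymmetric embeddings in $S^2$}, Comm. Pure Appl. Math. \textbf{76} (2023), 225--304; arXiv:1910.02394.

\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Hai} P. Ha\"issinsky, \emph{Hyperbolic groups with planar boundaries}, Invent. Math. \textbf{201} (2015), 239--307.

\bibitem{HL} H. Hakobyan and W.-B. Li, \emph{Quasisymmetric embeddings of slit Sierpi\'nski carpets}, Trans. Amer. Math. Soc. \textbf{376} (2023), 8877--8918.

\bibitem{LAMS} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem{HK} J. Heinonen and P. Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. \textbf{181} (1998), 1--61.

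\bibitem{HM} D. A. Herron and D. Meyer, \emph{Quasicircles and bounded turning circles modulo bi-Lipschitz maps}, Rev. Mat. Iberoam. \textbf{28} (2012), 603--630.

\bibitem{KW} M. Kaufmann and R. Wiese, \emph{Embedding vertices at points: few bends suffice for planar graphs}, J. Graph Algorithms Appl. \textbf{6} (2002), 115--129.

\bibitem{Luu} J. Luukkainen, \emph{Assouad dimension: antifractal metrization, porous sets, and homogeneous measures}, J. Korean Math. Soc. \textbf{35} (1998), 23--76.

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in combinatorics, Cambridge Univ. Press, 1989, 148--188.

\bibitem{MW} S. Merenkov and K. Wildrick, \emph{Quasisymmetric Koebe uniformization}, Rev. Mat. Iberoam. \textbf{29} (2013), 859--910.

\bibitem{Moi} E. E. Moise, \emph{Geometric topology in dimensions 2 and 3}, Springer, 1977.

\bibitem{NV} R. N\"akki and J. V\"ais\"al\"a, \emph{John disks}, Exposition. Math. \textbf{9} (1991), 3--43.

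\bibitem{NN} A. Naor and O. Neiman, \emph{Assouad's theorem with dimension independent of the snowflaking}, Rev. Mat. Iberoam. \textbf{28} (2012), 1123--1142.

\bibitem{New} M. H. A. Newman, \emph{Elements of the topology of plane sets of points}, 2nd ed., Cambridge Univ. Press, 1951.

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{Tys} J. T. Tyson, \emph{Sets of minimal Hausdorff dimension for quasiconformal maps}, Proc. Amer. Math. Soc. \textbf{128} (2000), 3361--3367.

\bibitem{Why42} G. T. Whyburn, \emph{Analytic topology}, Amer. Math. Soc., 1942.

\bibitem{Why58} G. T. Whyburn, \emph{Topological characterization of the Sierpi\'nski curve}, Fund. Math. \textbf{45} (1958), 320--324.

\bibitem{Wil} K. Wildrick, \emph{Quasisymmetric parametrizations of two-dimensional metric planes}, Proc. Lond. Math. Soc. (3) \textbf{97} (2008), 783--812.

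\end{thebibliography}

\end{document}
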